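\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\remark}{\noindent\emph{Remark. }}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\title[The decay law for the nonlocal Stefan problem]{The exact decay law for the nonlocal one-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

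\begin{abstract}
We determine how solutions of the nonlocal one-phase Stefan problem approach their limit, for every nonnegative integrable datum, in every dimension, and for every even probability density as kernel. The limit is always given by an obstacle problem. The convergence is exponential, and we find the best rate in terms of the mass. We then identify the first term of the error. Its profile is a principal eigenfunction of the final water region, and its amplitude solves a scalar differential equation built from the level sets of the solution of the obstacle problem. The amplitude behaves like a pure exponential if and only if a logarithmic integral is finite. This holds generically, but not always: every log-convex decay law with exponent in $(0,1)$ occurs.
\end{abstract}

\maketitle

\section{Introduction}

This paper describes the large time behavior of the solutions of
\begin{equation}\label{eq:stefan}
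\left\{
\begin{aligned}
&\partial_tu=J*v-v,\quad v=(u-1)_+\qquad\text{in }\R^N\times(0,\infty),\\
&u(\cdot,0)=f\ge0,\quad f\in\L^1(\R^N).
\end{aligned}
\right.
\end{equation}
This nonlocal model for the melting of ice was introduced by Br\"andle, Chasseigne and Quir\'os~\cite{BCQ}. Here $u$ is the enthalpy, $v$ the temperature, and $\{v(t)>0\}$ the water region. We only assume that $J\in\L^1(\R^N)$, $J\ge0$ and $\int J=1$. The finer results also require $J$ to be even. This includes the kernels of~\cite{BCQ}, which are continuous, radial and compactly supported.

\medskip
\noindent\textsc{Earlier results --} Write $\cL w=J*w-w$. The expected limit of $u(t)$ is the \emph{mesa} $\cP f=f+\cL w$, where $w$ solves the obstacle problem
\begin{equation}\label{OP}\tag{OP}
w\in\L^1(\R^N),\qquad w\ge0,\qquad 0\le f+\cL w\le1,\qquad (f+\cL w-1)w=0 .
\end{equation}
Theorem~5.4 of~\cite{BCQ} states that \eqref{OP} is solvable and that $u(t)\to\cP f$ in $\L^1$, provided that $N\ge3$ or that
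\begin{equation}\label{H}\tag{H}
\begin{array}{l}
J\text{ is radially nonincreasing, and $f$ lies below a continuous, integrable,}\\
\text{radial and strictly decreasing function.}
\end{array}
\end{equation}
In the other cases the limit is obtained there by density, and the solvability of~\eqref{OP} is left open. As for rates, \cite{BCQ} proves that $\|v(t)\|_1=O(t^{-N/2})$ in general, and that $\|v(t)\|_1=O(\e^{-kt})$ for some $k>0$ under~\eqref{H}. The same restrictions appear in the work of Chasseigne and Sastre-G\'omez~\cite{CS} on the two-phase problem. Chen, Li and Zhou~\cite{CLZ} show that the water region stays bounded for bounded continuous kernels with $J(0)>0$, when $f$ is continuous and at least $1$ on the closure of a smooth bounded domain, and vanishes elsewhere.

Precise asymptotics are known for some related problems. On a fixed bounded domain, solutions of $\partial_tv=\cL v$ behave like $c\,\e^{-\lambda t}\varphi$, where $(\lambda,\varphi)$ is the principal eigenpair~\cite{CCR}. See also~\cite{CQW} for a different nonlocal Stefan model, with a sharp interface, and~\cite{HS} for the local problem with small temperatures.

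\medskip
\noindent\textsc{The mesa and the rate --} We prove that \eqref{OP} has a unique solution for all $N$, $J$ and $f$, and that
$$
\|u(t)-\cP f\|_1=2\|v(t)\|_1=\e^{-\lambda(\Omega)t+o(t)},\qquad \Omega=\{w>0\},
$$
unless $u$ is stationary (Theorem~\ref{thm:mesa}). Here $\lambda(E)\in(0,1]$ is the principal Dirichlet eigenvalue of $-\cL$ in a set $E$ of finite measure. For even kernels and data of mass $M$ the error is at most $C(J,M)\e^{-\Lambda(M)t}$, where $\Lambda(M)=\inf_{|E|\le M}\lambda(E)$, and this exponent is optimal (Theorem~\ref{thm:uniform}).

\medskip
\noindent\textsc{The decay law --} Put $\lambda=\lambda(\Omega)$. The case of a fixed domain suggests that $v(t)\sim c\,\e^{-\lambda t}\varphi$ with $c>0$. This is false in general, even for $f\in\C_{\rm c}^\infty(\R^N)$, because the points where $w$ is small melt late and absorb heat until then. Our main result, Theorem~\ref{thm:main}, gives the correct statement. When the principal eigenvalue of $\Omega$ is simple it reads
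\begin{equation}\label{eq:intro}
u(t)=\cP f-\frac c\lambda\,A(t)\big(\cL\varphi+o(1)\big),\qquad A'=-\lambda(\{w>A\})\,A,\quad A(0)=1,
\end{equation}
with $0<c<\infty$. Thus the stationary problem determines the first term of the error, up to a constant factor. For even kernels simplicity is not needed, and the error is a finite sum of such terms.

In Section~\ref{sect:pure} we deduce, for even kernels, that $\e^{\lambda t}A(t)$ has a positive limit if and only if
$$
\int_\Omega\varphi^2\log_+(1/w)<\infty .
$$
Given $f$, this condition holds for the datum $\theta f$ for all $\theta$ outside a set of Hausdorff dimension zero. On the other hand, every log-convex function with exponential decay rate in $(0,1)$ is, up to a constant factor, the decay law of some solution.

\medskip
\noindent\textsc{About the proofs --} We take from~\cite{BCQ} the monotonicity of the water region, the bound for its measure, and the use of the Baiocchi variable $\int v\dd t$. We do not need to know where the water is, since convolution followed by restriction to a set of finite measure is already compact in $\L^1$. The profile comes from a dichotomy for differential inequalities like the one in~\cite{MZ}. For the amplitude we follow a slowly varying eigenfunction, as in Levinson's theorem~\cite{Le}. The main point is an estimate, integrable in time, which lets us replace the unknown water region by a level set of $w$.

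\medskip
\noindent\textsc{Notation --} Sets are measurable, and relations between sets or functions hold up to null sets. We write $\|\cdot\|_p$ for the norm of $\L^p=\L^p(\R^N)$, $\|\cdot\|$ for the operator norm on $\L^1$, $\L^1_+$ for the nonnegative functions in $\L^1$, and $\langle g,h\rangle=\int gh$. Functions on a subset of $\R^N$ are extended by zero. The quantity
$$
\omega(\delta)=\sup_{|D|\le\delta}\int_DJ
$$
tends to $0$ with $\delta$. To \emph{split $J$ at level} $\eta>0$ means to write
$$
J=J_1+J_2,\qquad J_1=\min(J,k),\qquad\text{with $k=k(J,\eta)$ such that }\|J_2\|_1\le\eta .
$$

\noindent\textsc{Organization of the paper --} Section~\ref{sect:basic} contains the basic facts on eigenvalues and temperatures. Section~\ref{sect:mesa} treats the obstacle problem, the optimal rate and localization. The decay law is proved in Section~\ref{sect:law}, and Section~\ref{sect:pure} describes the laws that occur. Section~\ref{sect:conclusion} has some final comments. Three lemmas of linear spectral theory are proved in an appendix.

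\section{Basic theory}\label{sect:basic}

\subsection{The principal eigenvalue of a set}
For $|E|<\infty$ we define a positive operator on $\L^1$ by
$$
T_Eg=\one_E\,(J*g).
$$
Its adjoint on $\L^\infty$ is $T_E^*h=J(-\,\cdot)*(\one_Eh)$. We denote by $\mu(E)$ the spectral radius of $T_E$, and we put $\lambda(E)=1-\mu(E)$.

\begin{lemma}\label{lem:T}
Let $E$ and $F$ have finite measure.
\begin{itemize}
\item[(i)] $T_E$ is compact, and $\|T_E-T_F\|\le\omega(|E\triangle F|)$.
\item[(ii)] $\lambda(E)$ is nonincreasing in $E$, and $\lambda(F)\to\lambda(E)$ as $|E\triangle F|\to0$. If $\mu(E)>0$, it is an eigenvalue of $T_E$ and of $T_E^*$, with nonnegative eigenfunctions.
\item[(iii)] If $h\in\L^1$ and $\zeta h-T_Eh=g\in\L^\infty$, with $\zeta\in\mathbb{C}$ and $|\zeta|\ge2\eta>0$, then $\|h\|_\infty\le C(J,\eta)(\|h\|_1+\|g\|_\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fubini's theorem gives $\int_D|J*g|\le\omega(|D|)\|g\|_1$, which is the estimate. For bounded $E$ compactness follows from the Fr\'echet--Kolmogorov criterion. In general, $T_E$ is the norm limit of $T_{E\cap B_R}$.

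(ii) If $E\subset F$, then $0\le T_E^n\le T_F^n$ for all $n$. The spectral radius is norm continuous at a compact operator, because the spectrum is upper semicontinuous and its isolated points are stable \cite[Chapter~IV, \S3]{Ka}. The last assertion is the Krein--Rutman theorem for compact positive operators~\cite{KR}.

(iii) Split $J$ at level $\eta$. Then $|h|\le b+(2\eta)^{-1}J_2*|h|$, with $b=(k\|h\|_1+\|g\|_\infty)/(2\eta)$. After $n$ iterations, $|h|$ is bounded by $2b$ plus a function of $\L^1$-norm at most $2^{-n}\|h\|_1$. Hence $|h|\le2b$.
\end{proof}

The next estimate depends on the set only through its measure.

\begin{lemma}\label{lem:uniform}
Given $M>0$, there are $C>0$ and $\kappa\in(0,1)$, depending only on $J$ and $M$, such that $\|T_E^n\|\le C(1-\kappa)^n$ whenever $|E|\le M$ and $n\ge0$. Consequently $\lambda(E)\ge\kappa$, $\|\e^{t(T_E-1)}\|\le C\e^{-\kappa t}$, and
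\begin{equation}\label{eq:resolvent}
g,h\in\L^1_+,\quad h\le g+T_Eh\quad\Longrightarrow\quad\|h\|_1\le C\kappa^{-1}\|g\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Split $J$ at level $1/4$. We have $J_1\in\L^2$, and $|\hat J(\xi)|<1$ for $\xi\ne0$. By Plancherel's theorem and dominated convergence, $\|J^{*n}*J_1\|_2\to0$. So there is $n=n(J,M)$ such that
$$
\int_DJ^{*(n+1)}\le\frac14+M^{1/2}\|J^{*n}*J_1\|_2\le\frac12\qquad\text{whenever }|D|\le M .
$$
Since $|T_E^{n+1}g|\le\one_E\,J^{*(n+1)}*|g|$, we get $\|T_E^{n+1}\|\le1/2$. Together with $\|T_E\|\le1$, this gives the bound for all powers. The consequences follow by summing the exponential and geometric series.
\end{proof}

\subsection{The equation for the temperature}
The right-hand side of~\eqref{eq:stefan} is a Lipschitz map of $\L^1$ into itself, and has zero integral. Hence there is a unique solution $u\in\C^1([0,\infty);\L^1)$, and $\int u(t)=\int f$. For a.e.\ $x$, the function $u(x,\cdot)$ is locally absolutely continuous, and the chain rule gives
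\begin{equation}\label{eq:v}
\partial_tv=\one_{\Omega_t}(J*v)-v,\qquad\Omega_t=\{v(t)>0\},
\end{equation}
as well as $\partial_t(u-v)=(1-\one_{\Omega_t})J*v\ge0$. Therefore $\e^tv$, $\Omega_t$ and $\min(u,1)=u-v$ are nondecreasing in time. In particular $u\ge0$, so that $|\Omega_t|\le\int f$. Most of our arguments use only the following properties.

\begin{definition}
An \emph{admissible temperature} is a function $v\in\C([0,\infty);\L^1_+)$, with $v(0)\ne0$, which satisfies~\eqref{eq:v} in integral form, and whose positivity sets $\Omega_t$ increase to a set $\Omega$ of finite measure.
\end{definition}

By Lemma~\ref{lem:T}(i), $T_{\Omega_t}\to T_\Omega$ in norm, and $t\mapsto T_{\Omega_t}$ is continuous outside a countable set. Thus $v$ is locally Lipschitz, and differentiable outside that set. Statements about time derivatives are understood almost everywhere.

\begin{proposition}\label{prop:rate}
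An admissible temperature satisfies
\begin{equation}\label{eq:rate}
v(t)\le\e^{t(T_\Omega-1)}v(0),\qquad\lim_{t\to\infty}\frac1t\log\|v(t)\|_1=-\lambda(\Omega).
\end{equation}
The function $w=\int_0^\infty v\dd t$ is integrable, $\{w>0\}=\Omega$, and
\begin{equation}\label{eq:influx}
\int_0^\infty\one_{\Omega_t}(J*v(t))\dd t=w-v(0)\le w .
\end{equation}
\end{proposition}

\begin{proof}
The inequality in~\eqref{eq:rate} follows by iterating $\e^tv(t)\le v(0)+\int_0^tT_\Omega\,\e^sv(s)\dd s$. By the spectral radius formula, it implies that the upper limit is at most $-\lambda(\Omega)<0$.

If $\lambda(\Omega)=1$, the lower bound comes from $v(t)\ge\e^{-t}v(0)$. Otherwise $\mu(\Omega_s)>0$ for large $s$. Let $\psi\ge0$ be a corresponding eigenfunction of $T^*_{\Omega_s}$. It cannot vanish identically on $\Omega_s$, so $\langle v(s),\psi\rangle>0$. For $t\ge s$ we have
$$
\frac{\mathrm d}{\mathrm dt}\langle v,\psi\rangle\ge\langle T_{\Omega_s}v-v,\psi\rangle=-\lambda(\Omega_s)\langle v,\psi\rangle .
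$$
So the lower limit is at least $-\lambda(\Omega_s)$, and we let $s\to\infty$.

Finally, $w$ vanishes outside $\Omega$, and $w\ge v(s)$ for every $s$ because $\e^tv$ is nondecreasing. Formula~\eqref{eq:influx} is~\eqref{eq:v} integrated in time.
\end{proof}

\section{The mesa for general data}\label{sect:mesa}

\subsection{The obstacle problem}
Considering separately the sets $\{w>0\}$ and $\{w=0\}$, we see that $w\in\L^1$ solves~\eqref{OP} if and only if
\begin{equation}\label{eq:fixed}
w=(f-1+J*w)_+ .
\end{equation}
Any solution satisfies $|\{w>0\}|\le\int(f+\cL w)=\int f$.

\begin{theorem}\label{thm:mesa}
Let $N\ge1$ and $f\in\L^1_+$, with $\int f\le M$. Problem~\eqref{OP} has a unique solution, namely $w=\int_0^\infty v\dd t$, and $\cP f=f+\cL w$ satisfies
$$
\|u(t)-\cP f\|_1=2\|v(t)\|_1\le C\e^{-\kappa t}\|(f-1)_+\|_1 .
$$
For two such data, $\|w_1-w_2\|_1\le C\|f_1-f_2\|_1$. The constants $C,\kappa>0$ depend only on $J$ and $M$. If $(f-1)_+\ne0$, then
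$$
\lim_{t\to\infty}\frac1t\log\|u(t)-\cP f\|_1=-\lambda(\Omega),\qquad\Omega=\{w>0\}.
$$
\end{theorem}

\begin{proof}
Let $w_1,w_2$ solve~\eqref{OP} with data $f_1,f_2$, and let $E=\{w_1+w_2>0\}$. Then $|E|\le2M$, and~\eqref{eq:fixed} gives $|w_1-w_2|\le|f_1-f_2|+T_E|w_1-w_2|$. The Lipschitz estimate and uniqueness follow from~\eqref{eq:resolvent}.

If $f\le1$, then $u\equiv f$ and $w=0$. Otherwise $v$ is admissible, and the assertions on $\|v(t)\|_1$ follow from Proposition~\ref{prop:rate} and Lemma~\ref{lem:uniform}. With $w=\int_0^\infty v\dd t$ we have
\begin{equation}\label{eq:tail}
u(t)=f+\cL w-\cL\int_t^\infty v(s)\dd s\longrightarrow f+\cL w\quad\text{in }\L^1 .
\end{equation}
Since $v(t)\to0$, the function $f+\cL w$ is also the increasing limit of $\min(u(t),1)$. So it takes values in $[0,1]$ and equals $1$ on $\Omega=\{w>0\}$, which is~\eqref{OP}. Moreover $u(t)-\cP f$ equals $v(t)$ on $\Omega_t$, is nonpositive elsewhere, and has zero integral. Its norm is therefore $2\|v(t)\|_1$.
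\end{proof}

\subsection{The best rate for a given mass}
Let $\Lambda(M)=\inf\{\lambda(E):|E|\le M\}$. It is positive by Lemma~\ref{lem:uniform}.

\begin{theorem}\label{thm:uniform}
Let $J$ be even. There is $C=C(J,M)$ such that, for all $f\in\L^1_+$ with $\int f\le M$,
$$
\|u(t)-\cP f\|_1\le C\e^{-\Lambda(M)t}\|(f-1)_+\|_1,\qquad t\ge0 .
$$
No larger exponent is possible, even with a constant depending on $f$. If $J$ is radially nonincreasing, $\Lambda(M)$ is the eigenvalue of the ball of measure $M$.
\end{theorem}

\begin{proof}
We use the variational formula~\eqref{eq:rayleigh} of the appendix. Testing it with the indicator of $B_r\cup B_r(x_0)$, where $x_0\in\operatorname{supp}J$ and $r$ is small, shows that $\Lambda=\Lambda(M)<1$. Split $J$ at level $\eta=(1-\Lambda)/2$, and let $T=T_\Omega$ and $Sg=\one_\Omega(J_2*g)$. Then
$$
\e^{t(T-1)}=\e^{t(S-1)}+\int_0^t\e^{(t-s)(T-1)}(T-S)\,\e^{s(S-1)}\dd s .
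$$
Here $\|\e^{s(S-1)}\|\le\e^{-(\Lambda+\eta)s}$. The operator $T-S$ maps $\L^1$ into $\L^2(\Omega)$ with norm at most $kM^{1/2}$, and $\e^{\tau(T-1)}$ has norm at most $\e^{-\Lambda\tau}$ on $\L^2(\Omega)$. Since $\|g\|_1\le M^{1/2}\|g\|_2$ on that space,
$$
\|\e^{t(T-1)}\|\le(1+kM/\eta)\,\e^{-\Lambda t},
$$
and the estimate follows from~\eqref{eq:rate}.

Let $\Lambda'>\Lambda$. By Lemma~\ref{lem:T}(ii) there is a set $E$ with $0<|E|<M$ and $\lambda(E)<\Lambda'$. For $f=M|E|^{-1}\one_E$ we have $\Omega\supset E$, so the exact rate $\lambda(\Omega)$ is smaller than $\Lambda'$.

The last assertion is a Faber--Krahn inequality, see~\cite{BPS}. It follows from~\eqref{eq:rayleigh} and the Riesz inequality $\langle J*g,g\rangle\le\langle J*g^*,g^*\rangle$, where $g^*$ is the symmetric decreasing rearrangement of $|g|$ \cite[Theorem~3.7]{LL}.
\end{proof}

\subsection{Localization of the water region}
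In~\cite{BCQ} exponential decay is deduced from localization. We can now argue in the opposite direction.

\begin{corollary}\label{cor:localization}
Let $J$ be bounded, and let $f\in\L^1_+$ satisfy $\int f\le M$ and $f\le1-\delta$ outside $B_R$, with $\delta>0$. Then $\Omega$ is bounded. If in addition $J(x)\to0$ as $|x|\to\infty$, then $\Omega\subset B_{R+\varrho}$, with $\varrho=\varrho(J,M,\delta)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:fixed}, $w\le(J*w-\delta)_+$ outside $B_R$. Since $J\in\L^1\cap\L^\infty$ and $w\in\L^1$, the function $J*w$ tends to zero at infinity. This proves the first claim. We also have $w\le g+T_\Omega w$, with $g=\one_{B_R}w$. Hence
$$
J*w\le\sum_{i=1}^nJ^{*i}*g+\|J\|_\infty\|T_\Omega^n\|\,\|w\|_1 ,
$$
where $\|g\|_1\le\|w\|_1\le C(J,M)$. By Lemma~\ref{lem:uniform} we can choose $n$ so that the last term is at most $\delta/2$. Each $J^{*i}$ tends to zero at infinity, so we can then choose $\varrho$ so that the sum is at most $\delta/2$ outside $B_{R+\varrho}$.
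\end{proof}

\remark If $f$ is supported in $B_R$, we may take $M=|B_R|+\|(f-1)_+\|_1$. The radius of the water region is then controlled by $R$ and the mass above level one, with no reference to $\|f\|_\infty$. A bound of this kind is asked for after Lemma~3.12 of~\cite{BCQ}. The corollary also contains the boundedness result of~\cite{CLZ}.

\section{Asymptotic behavior}\label{sect:law}

We first define the amplitude. Given $w\in\L^1_+$ with $|\{w>0\}|<\infty$, let
\begin{equation}\label{eq:Theta}
G(y)=\frac1{\lambda(\{w>\e^{-y}\})},\qquad\Theta(y)=\int_0^yG,\qquad A[w](t)=\exp\big(-\Theta^{-1}(t)\big).
\end{equation}
The function $G$ is nondecreasing, $G\ge1$, and $G(y)\to1/\lambda(\{w>0\})$ as $y\to\infty$. Thus $A=A[w]$ is the solution of
$$
A'=-\lambda(\{w>A\})\,A,\qquad A(0)=1 .
$$
It is log-convex, and $A'/A\to-\lambda(\{w>0\})$.

In the next two subsections $v$ is an admissible temperature, and
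$$
w=\int_0^\infty v\dd t,\qquad a(t)=\|v(t)\|_1,\qquad T=T_\Omega,\qquad\mu=\mu(\Omega),\qquad\lambda=\lambda(\Omega).
$$
The kernel need not be even, but we assume that
\begin{equation}\label{S}\tag{S}
\mu\text{ is positive and is an algebraically simple eigenvalue of }T .
\end{equation}
By Lemma~\ref{lem:T}(ii), the spectral projection is $Pg=\langle g,\psi\rangle\varphi$, with $\varphi\ge0$, $\|\varphi\|_1=1$, $0\le\psi\in\L^\infty$ and $\langle\varphi,\psi\rangle=1$. Constants may now depend on $v$.

\subsection{The profile}

\begin{lemma}\label{lem:profile}
As $t\to\infty$, $v(t)/a(t)\to\varphi$ in $\L^1$, and $a'(t)/a(t)\to-\lambda$.
\end{lemma}

\begin{proof}
The spectrum of $T$ on $\ker P$ is a compact subset of $\{|\zeta|\le\mu\}\setminus\{\mu\}$. So it lies in $\{\operatorname{Re}\zeta<\mu-\gamma\}$ for some $\gamma>0$, and
$$
\|z\|_*=\sup_{s\ge0}\e^{(\lambda+\gamma)s}\|\e^{s(T-1)}z\|_1
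$$
is an equivalent norm on $\ker P$. It satisfies $\|\e^{s(T-1)}z\|_*\le\e^{-(\lambda+\gamma)s}\|z\|_*$. Let $p=\langle v,\psi\rangle\ge0$ and $q=\|v-Pv\|_*$, so that $p+q$ is comparable to $a$. From $\partial_tv=(T-1)v+(T_{\Omega_t}-T)v$ we get
$$
|p'+\lambda p|\le\eps(t)(p+q),\qquad q'\le-(\lambda+\gamma)q+\eps(t)(p+q),
$$
where $\eps(t)\to0$. Hence $y=p/(p+q)$ satisfies $y'\ge\gamma y(1-y)-\eps(t)$.

If $y\to0$, then $(p+q)'\le(-\lambda-\gamma+o(1))(p+q)$, which contradicts~\eqref{eq:rate}. So, for every small $\delta>0$, there are arbitrarily large times at which $y>\delta$. For large $t$, $y'\ge\gamma\delta(1-\delta)/2$ whenever $\delta\le y\le1-\delta$. Therefore $y\ge1-\delta$ from some time on. Thus $q=o(p)$, which is the first claim. Integrating~\eqref{eq:v} in space, we obtain $a'/a=\int T_{\Omega_t}(v/a)-1\to\mu-1$.
\end{proof}

The equation has no smoothing effect, and $v/a$ may be unbounded for all times. Its unbounded part is, however, exponentially small.

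\begin{lemma}\label{lem:bounded}
There are constants $C_0,\eta>0$ and functions $r(t)\in\L^1_+$ such that
$$
v(t)+J*v(t)+\int_t^\infty v(s)\dd s\le C_0\,a(t)+r(t),\qquad\|r(t)\|_1\le C_0\,\e^{-\eta t}a(t).
$$
\end{lemma}

\begin{proof}
Split $J$ at level $\eta=\mu/3$, so that $1-\eta=\lambda+2\eta$. Iterating the inequality
$$
\e^tv(t)\le v(0)+\int_0^t\e^s\big(J_2*v(s)+k\,a(s)\big)\dd s
$$
we obtain
$$
v(t)\le r_0(t)+k\int_0^t\e^{-(\lambda+2\eta)(t-s)}a(s)\dd s,\qquad r_0(t)=\e^{-t}\sum_{n\ge0}\frac{t^n}{n!}J_2^{*n}*v(0).
$$
Here $\|r_0(t)\|_1\le a(0)\e^{-(\lambda+2\eta)t}$. Since $a'/a\to-\lambda$, we have $\int_t^\infty a\le Ca(t)$, and $a(s)\le C\e^{(\lambda+\eta)(t-s)}a(t)$ for $0\le s\le t$. It follows that $v\le Ca+r_0$ and $\e^{-(\lambda+2\eta)t}\le C\e^{-\eta t}a(t)$. We take $r(t)=r_0(t)+J*r_0(t)+\int_t^\infty r_0(s)\dd s$.
\end{proof}

\subsection{The amplitude}

\begin{proposition}\label{prop:amplitude}
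Under assumption~\eqref{S}, there is $c\in(0,\infty)$ such that $v(t)/A[w](t)\to c\,\varphi$ in $\L^1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:profile}, it is enough to show that $a/A[w]$ has a positive finite limit. For large $n$ there is a unique $t_n$ with $a(t_n)=\e^{-n}$, and $t_{n+1}-t_n\to1/\lambda$. Fix an integer $\ell$ such that $K=\e^\ell\ge C_0+1$, and put
$$
I_n=[t_n,t_{n+1}],\qquad E_n=\{w>K\e^{-n}\},\qquad\lambda_n=\lambda(E_n).
$$
The sets $E_n$ increase to $\Omega$. All sums below run over large $n$.

\smallskip
\noindent\textsc{Step 1 --} \textit{The water region is close to a level set of $w$, in the sense that}
$$
\sum_n\eps_n<\infty,\qquad\text{where}\quad\eps_n=\int_{I_n}\frac1{a(t)}\int_{\Omega_t\triangle E_n}J*v(t)\dd x\dd t .
$$

Let $t\in I_n$, so that $\e^{-n-1}\le a(t)\le\e^{-n}$. On $\Omega_t\setminus E_n$ we have $0<w\le\e Ka(t)$. By~\eqref{eq:influx}, the total contribution of these sets is at most
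$$
\e K\int_\Omega\frac1w\int_0^\infty\one_{\Omega_t}(J*v(t))\dd t\dd x\le\e K|\Omega| .
$$
On $E_n\setminus\Omega_t$ the temperature vanishes up to time $t$. There, by Lemma~\ref{lem:bounded},
$$
Ka(t)<w=\int_t^\infty v(s)\dd s\le C_0a(t)+r(t).
$$
So $a(t)\le r(t)$ on this set, and $J*v(t)\le C_0a(t)+r(t)\le Kr(t)$. The total contribution of these sets is at most $KC_0\int_0^\infty\e^{-\eta t}\dd t$.

\smallskip
\noindent\textsc{Step 2 --} \textit{The series $\sum_n\big(\lambda_n(t_{n+1}-t_n)-1\big)$ converges.}

\smallskip
Let $\psi_n=\psi_{E_n}$ be the eigenfunction of $T^*_{E_n}$ given by Lemma~\ref{app:adjoint}, and let $p_n(t)=\langle v(t),\psi_n\rangle$. Since $v/a\to\varphi$ in $\L^1$ and $\psi_n\to\psi$ in $\L^\infty$, we have $\sup_{I_n}|p_n/a-1|\to0$. Moreover,
$$
p_n'=-\lambda_np_n+\langle(T_{\Omega_t}-T_{E_n})v,\psi_n\rangle .
$$
We divide by $p_n$ and integrate over $I_n$:
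\begin{equation}\label{eq:inside}
\log\frac{p_n(t_{n+1})}{p_n(t_n)}=-\lambda_n(t_{n+1}-t_n)+O(\eps_n).
\end{equation}
At time $t_{n+1}$ we pass from $\psi_n$ to $\psi_{n+1}$. By Lemma~\ref{lem:bounded}, $v$ is the sum of $\min(v,C_0a)$ and a function between $0$ and $r$. We apply~\eqref{eq:lipschitz} to the first part, and the uniform bound for the $\psi_n$ to the second. This gives
\begin{equation}\label{eq:jump}
\log\frac{p_{n+1}(t_{n+1})}{p_n(t_{n+1})}=O\big(|E_{n+1}\setminus E_n|+\e^{-\eta t_{n+1}}\big).
\end{equation}
The error terms in~\eqref{eq:inside} and~\eqref{eq:jump} are summable. Put $d_n=\log(\e^np_n(t_n))$, which tends to $0$. Adding the two formulas, we find that $\lambda_n(t_{n+1}-t_n)-1$ differs from $d_n-d_{n+1}$ by a summable sequence. This proves the claim.

\smallskip
\noindent\textsc{Step 3 --} \textit{The function $t-\Theta(-\log a(t))$ has a finite limit $\tau$.}

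\smallskip
The sequence $1/\lambda_n=G(n-\ell)$ is monotone and bounded. By Step~2 and Abel's test, the series $\sum_n\big(t_{n+1}-t_n-G(n-\ell)\big)$ converges. We also have
$$
0\le\Theta(n+1)-\Theta(n)-G(n-\ell)\le G(n+1)-G(n-\ell),
$$
and the right-hand side is summable. Hence $t_n-\Theta(n)$ has a finite limit $\tau$. The derivative of $t-\Theta(-\log a(t))$ is $1+G(-\log a)\,a'/a$, which tends to $0$. Since the lengths of the $I_n$ are bounded, the claim follows.

\smallskip
With $A=A[w]$, Step~3 says that $a(t)=A(t-\tau+o(1))$. Since $A'/A\to-\lambda$, we conclude that $a(t)/A(t)\to\e^{\lambda\tau}$.
\end{proof}

\subsection{The decay law for general data}
Assumption~\eqref{S} may fail, for instance if there are two identical pools of water far apart. For even kernels this is the only kind of obstruction. If $\lambda(\Omega)<1$, Lemma~\ref{app:even} divides $\Omega$ into sets $D_0,D_1,\dots,D_m$ that exchange no heat. The sets $D_1,\dots,D_m$ are the \emph{principal components} of $\Omega$. Each of them has the simple principal eigenvalue $\lambda(\Omega)$, with an eigenfunction $\varphi_j$ that is positive on $D_j$ and satisfies $\|\varphi_j\|_2=1$. The remaining set satisfies $\lambda(D_0)>\lambda(\Omega)$.

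\begin{theorem}\label{thm:main}
Let $N\ge1$, let $J$ be even, and let $f\in\L^1_+$ with $(f-1)_+\ne0$. Let $w$ solve~\eqref{OP}, $\Omega=\{w>0\}$ and $\lambda=\lambda(\Omega)$.
\begin{itemize}
\item[(i)] If $\lambda<1$, put $A_j=A[w\one_{D_j}]$ and $\mathcal A=\sum_{j=1}^mA_j$. There are constants $c_j\in(0,\infty)$ such that, in $\L^1$ as $t\to\infty$,
\begin{equation}\label{eq:main}
\begin{aligned}
v(t)&=\sum_{j=1}^mc_jA_j(t)\,\varphi_j+o(\mathcal A(t)),\\
u(t)&=\cP f-\frac1\lambda\sum_{j=1}^mc_jA_j(t)\,\cL\varphi_j+o(\mathcal A(t)).
\end{aligned}
\end{equation}
\item[(ii)] If $\lambda=1$, then $w=(f-1)_+$, $v(t)=\e^{-t}w$ and $u(t)=\cP f-\e^{-t}\cL w$.
\end{itemize}
If $J$ is not even but~\eqref{S} holds, then~\eqref{eq:main} is valid with $m=1$, $A_1=A[w]$ and $\varphi_1=\varphi$.
\end{theorem}

\begin{proof}
(i) Let $v_j=\one_{D_j}v$. By~\eqref{eq:isolated}, $J*v=J*v_j$ on $D_j$. So $v_j$ satisfies~\eqref{eq:v}, with positivity sets $\Omega_t\cap D_j$ increasing to $D_j$. If $|D_j|>0$, then $v_j(0)\ne0$, since otherwise $v_j\equiv0$ by Gronwall's lemma. Thus $v_j$ is admissible, and $\int_0^\infty v_j\dd t=w\one_{D_j}$.

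For $j\ge1$, Proposition~\ref{prop:amplitude} gives $v_j/A_j\to c_j\varphi_j$. Since $\lambda(D_0)>\lambda$, Proposition~\ref{prop:rate} gives $\|v_0(t)\|_1=o(\mathcal A(t))$. This proves the first formula. The second follows from~\eqref{eq:tail}, because $A_j'/A_j\to-\lambda$ implies $\int_t^\infty A_j\sim A_j(t)/\lambda$. The assertion for kernels that are not even follows in the same way from Proposition~\ref{prop:amplitude}.

(ii) By~\eqref{eq:rayleigh}, $\langle J*\one_\Omega,\one_\Omega\rangle=0$. So $J*v=0$ on $\Omega$, and $\partial_tv=-v$.
\end{proof}

\remark Case (ii) cannot occur if $J$ is positive near the origin.

\section{Pure exponential decay and its failure}\label{sect:pure}

In this section $J$ is even, and we keep the notation of Theorem~\ref{thm:main}.

\subsection{A logarithmic criterion}
For $0\le y\le\infty$, let
$$
H_j(y)=\int_{D_j}\varphi_j^2\,\min\{\log_+(1/w),\,y\}.
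$$

\begin{theorem}\label{thm:criterion}
Let $\lambda<1$. Then $\e^{\lambda t}v(t)\to\sum_{j=1}^mb_j\varphi_j$ in $\L^1$ for some $b_j\ge0$, and
$$
b_j>0\quad\Longleftrightarrow\quad\int_{D_j}\varphi_j^2\log_+(1/w)<\infty .
$$
If the integral is infinite, then
\begin{equation}\label{eq:correction}
\log A_j(t)=-\lambda t-\Big(\frac{1-\lambda}\lambda+o(1)\Big)H_j(\lambda t).
\end{equation}
\end{theorem}

\begin{proof}
Let $y=-\log A_j(t)$ and $F_s=D_j\cap\{w>\e^{-s}\}$. By~\eqref{eq:Theta},
$$
y-\lambda t=\int_0^y\frac{\lambda(F_s)-\lambda}{\lambda(F_s)}\dd s .
$$
The integrand is nonnegative, so $\e^{\lambda t}A_j(t)$ is nonincreasing. By Lemma~\ref{app:defect}, the integrand equals $\big(\frac{1-\lambda}\lambda+o(1)\big)\int_{D_j\setminus F_s}\varphi_j^2$ as $s\to\infty$. By Fubini's theorem,
$$
\int_0^y\int_{D_j\setminus F_s}\varphi_j^2\dd x\dd s=H_j(y).
$$
Hence $y-\lambda t$ is bounded if and only if $H_j(\infty)<\infty$. Together with~\eqref{eq:main}, this gives the first assertion. If $H_j(\infty)=\infty$, then $y-\lambda t\sim\frac{1-\lambda}\lambda H_j(y)$. Finally $H_j(y)\sim H_j(\lambda t)$, because $y\sim\lambda t$ and $H_j$ is concave and nondecreasing, with $H_j(0)=0$.
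\end{proof}

\subsection{Generic data}
Multiplying the datum by $\theta$ amounts to changing the latent heat to $1/\theta$. Almost any such change makes the logarithmic integral finite.

\begin{theorem}\label{thm:generic}
Let $f\in\L^1_+$. There is a set $Z\subset(0,\infty)$ of Hausdorff dimension zero with the following property. If $\theta\in(0,\infty)\setminus Z$ and $(\theta f-1)_+\ne0$, then for the solution with datum $\theta f$ the quantity $\e^{\lambda(\Omega)t}\|u(t)-\cP(\theta f)\|_1$ has a positive finite limit.
\end{theorem}

\begin{proof}
Let $L=1/\theta$, and let $W_L$ be $L$ times the solution of~\eqref{OP} with datum $f/L$. Then $W_L=(f-L+J*W_L)_+$, and $O_L=\{W_L>0\}$ has finite measure. By Theorems~\ref{thm:main} and~\ref{thm:criterion}, it is enough to show that $\int_{O_L}\log_+(1/W_L)$ is finite for $L$ outside a set of dimension zero.

Let $L<L'$. The function $h=(W_{L'}-W_L)_+$ satisfies $h\le T_{O_{L'}}h$, so $h=0$ by~\eqref{eq:resolvent}. Hence, on $O_{L'}$,
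$$
W_L\ge f-L+J*W_{L'}=W_{L'}+L'-L\ge L'-L .
$$
Let $\xi(x)$ be the supremum of the rational numbers $L'>0$ with $x\in O_{L'}$, and $\xi(x)=0$ if there are none. For each $L$ we then have $W_L\ge\xi-L\ge0$ a.e.\ on $O_L$. Thus, for $L\ge L_0>0$,
$$
\int_{O_L}\log_+\frac1{W_L}\le U(L):=\int_{O_{L_0}}\log_+\frac1{|\xi(x)-L|}\dd x .
$$
Suppose that the Borel set $\{U=\infty\}$ has positive dimension. By Frostman's lemma \cite[Theorem~8.8]{Ma}, it carries a probability measure $\nu$ with $\nu(I)\le C|I|^\alpha$ for all intervals $I$ and some $\alpha>0$. The integrals $\int\log_+|s-L|^{-1}\dd\nu(L)$ are then bounded uniformly in $s$. So $\int U\dd\nu<\infty$, a contradiction. We conclude by letting $L_0\to0$ along a sequence.
\end{proof}

\subsection{The possible decay laws}
It is easy to prescribe the solution of the obstacle problem. Let $0\le w\le1$ be compactly supported, and let $\chi\in\C_{\rm c}^\infty(\R^N)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $\{w>0\}$. Then $w$ solves~\eqref{OP} for
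\begin{equation}\label{eq:datum}
f=w+\chi\,(1-J*w)\ge0,
\end{equation}
since $f+\cL w=\chi+(1-\chi)J*w$.

\begin{theorem}\label{thm:all}
Let $\Phi:[0,\infty)\to(0,\infty)$ be log-convex, with $t^{-1}\log\Phi(t)\to-\lambda$ and $0<\lambda<1$. Then there is a bounded, compactly supported $f\ge0$ such that
\begin{equation}\label{eq:Phi}
\|u(t)-\cP f\|_1/\Phi(t)\ \text{ has a positive finite limit.}
\end{equation}
Conversely, every $f\in\L^1_+$ with $\lambda(\Omega)<1$ satisfies~\eqref{eq:Phi} for some such $\Phi$.
\end{theorem}

\begin{proof}
The converse follows from~\eqref{eq:main} with $\Phi=\sum_jc_j\|\varphi_j\|_1A_j$, since a sum of log-convex functions is log-convex.

Given $\Phi$, let $\beta$ be the right derivative of $-\log\Phi$. It is nonincreasing and tends to $\lambda$. The function $\Phi(t+t_0)/\Phi(t_0)$ is asymptotic to a multiple of $\Phi(t)$, so we may assume that $\Phi(0)=1$ and $\beta<1$.

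The function $R\mapsto\lambda(B_R)$ is continuous and equals $1$ at $R=0$. It tends to $0$ at infinity, as one sees by testing~\eqref{eq:rayleigh} with $\one_{B_R}$. Choose $R$ with $\lambda(B_R)=\lambda$, and let $D$ be a principal component of $B_R$. Let $\varrho(t)$ be the smallest radius with $\lambda(D\cap B_{\varrho(t)})=\beta(t)$. The sets $F_t=D\cap B_{\varrho(t)}$ are nondecreasing. Their union has eigenvalue $\lambda$, so it equals $D$ by Lemma~\ref{app:defect}.

Define $w(x)=\Phi(\inf\{t:x\in F_t\})$ on this union, and $w=0$ elsewhere. Then $\{w>\Phi(t)\}=\bigcup_{s<t}F_s$, and this set has eigenvalue $\beta(t)$ whenever $t>0$ is a continuity point of $\beta$. Hence $\Theta(-\log\Phi(t))=t$, that is, $A[w]=\Phi$. We apply Theorem~\ref{thm:main}, with $m=1$, to the datum~\eqref{eq:datum}.
\end{proof}

\subsection{Two examples}
Pure exponential decay can fail for simple data, and for kernels in the class of~\cite{BCQ}.

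\smallskip
\noindent\textsc{A smooth datum --} Let $J$ be even, continuous and compactly supported, with $J(0)>0$. Take
$$
w(x)=\exp\Big(-\frac1{1-|x|^2}\Big)\one_{B_1}(x).
$$
The datum~\eqref{eq:datum} belongs to $\C_{\rm c}^\infty(\R^N)$, and $\Omega=B_1$. A nonnegative principal eigenfunction $\varphi$ extends continuously to $\overline{B_1}$ as $J*\varphi/\mu$. Its zero set there is closed and relatively open, hence empty. So $m=1$ and, with $\|\varphi\|_2=1$, we have $H_1(y)\sim\frac12\log y\int_{\partial B_1}\varphi^2$. By~\eqref{eq:correction},
$$
\|u(t)-\cP f\|_1=t^{-b+o(1)}\e^{-\lambda t},\qquad b=\frac{1-\lambda}{2\lambda}\int_{\partial B_1}\varphi^2>0 .
$$

\noindent\textsc{A datum with no mushy region --} Let $N=1$. Take $J$ even and smooth, equal to a constant $j$ on $[0,1]$, strictly decreasing on $[1,2]$ and zero beyond, with $J(2-x)\le\e^{-1/x}$ for small $x>0$. Note that $j<1/2$. Let $\rho=2\cdot\one_{(-1/2,0)}$. Then $J*\rho\le j$, with equality on $[0,1/2]$, and $J*\rho\le(J*\rho)(1)<j$ on $[1,\infty)$. For small $\delta>0$ and $0\le\sigma\le\delta$, put
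$$
h_\sigma=\one_{(0,1)}\Big((1/j-\sigma)(J*\rho-j)+\delta\,J*\one_{(2,3)}\Big)_+ .
$$
The map $\sigma\mapsto\int h_\sigma$ is continuous from $[0,\delta]$ into itself. Let $\sigma$ be a fixed point, and let
$$
w=(1/j-\sigma)\rho+h_\sigma+\delta\one_{(2,3)} .
$$
We have $J*h_\sigma\le j\sigma$, with equality on $(0,1)$. It follows that $w=(J*w-1)_+$ on $(0,1)$, and that $J*w\le1$ outside $(0,1)$ if $\delta$ is small. Moreover $w>2$ on $(-1/2,0)$, while $J*w\le2j\delta<\delta=w$ on $(2,3)$. So $w$ satisfies~\eqref{eq:fixed} for
$$
f=(1+w-J*w)\one_{(-1/2,0)\cup(2,3)} .
$$
This datum exceeds a constant larger than $1$ on two intervals, and vanishes elsewhere.

On $(0,1/2)$ we have $w(x)=\delta\int_{2-x}^2J>0$, so $\log(1/w(x))\ge1/x$ for small $x>0$. Also $(-1/2,1/2)\cup(2,3)\subset\Omega\subset(-1/2,1)\cup(2,3)$. Since $J>0$ on $(-2,2)$, a nonnegative principal eigenfunction is positive on all of $\Omega$, and it is bounded away from zero near $x=0$. By Theorem~\ref{thm:criterion}, $\e^{\lambda t}\|u(t)-\cP f\|_1\to0$.

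\section{Conclusion}\label{sect:conclusion}

For even kernels, the obstacle problem determines the limit of the solution, the rate of convergence and, up to the constants $c_j$, the first term of the error. No condition is needed on the dimension, and none on the datum beyond $f\in\L^1_+$. For kernels that are not even we have obtained the limit and the exact rate for all data, but the first term of the error only under~\eqref{S}.

There is also a consequence for the two-phase problem of~\cite{CS}, in which $v=\operatorname{sign}(u)(|u|-1)_+$. It is shown in \cite[Section~3]{CS} that $-U^-\le u\le U^+$, where $U^\pm$ solve~\eqref{eq:stefan} with data $f_\pm$. By Theorem~\ref{thm:mesa}, $\|\partial_tu\|_1\le2\|v\|_1$ decays exponentially. So two-phase solutions converge exponentially in $\L^1$, for all integrable data and in every dimension. This argument does not identify their limit.

\section*{Appendix}
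\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{theorem}{0}

The following statements concern only the operators $T_E$, and rely on Lemma~\ref{lem:T}.

\begin{lemma}\label{app:adjoint}
Let $\Omega$ have finite measure and satisfy~\eqref{S}, with spectral projection $Pg=\langle g,\psi\rangle\varphi$. For $E\subset\Omega$ with $|\Omega\setminus E|$ small, there is a real $\psi_E\in\L^\infty$ such that $T_E^*\psi_E=\mu(E)\psi_E$, and $\|\psi_E-\psi\|_\infty\to0$ as $|\Omega\setminus E|\to0$. There is $C=C(J,\Omega)$ such that, for any two such sets and any $g\in\L^1\cap\L^\infty$,
\begin{equation}\label{eq:lipschitz}
|\langle g,\psi_E-\psi_F\rangle|\le C\,|E\triangle F|\,(\|g\|_1+\|g\|_\infty).
\end{equation}
\end{lemma}

\begin{proof}
Take a closed disc centered at $\mu=\mu(\Omega)$, of radius at most $\mu/2$, which contains no other point of the spectrum of $T_\Omega$. Let $\Gamma$ be its boundary. By Lemma~\ref{lem:T}(i), the resolvents $R_E=(\zeta-T_E)^{-1}$ exist and are uniformly bounded for $\zeta\in\Gamma$ and $|\Omega\setminus E|$ small. The projections $P_E=\frac1{2\pi i}\int_\Gamma R_E\dd\zeta$ are real operators and converge in norm to $P$, so they have rank one. By Lemma~\ref{lem:T}(ii), the eigenvalue of $T_E$ inside $\Gamma$ is $\mu(E)$. Hence $\psi_E=P_E^*\psi$ has the first two properties.

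For~\eqref{eq:lipschitz} we use $R_E-R_F=R_E(T_E-T_F)R_F$. By Lemma~\ref{lem:T}(iii),
$$
\|(T_E-T_F)R_Fg\|_1\le|E\triangle F|\,\|R_Fg\|_\infty\le C\,|E\triangle F|\,(\|g\|_1+\|g\|_\infty)
$$
on $\Gamma$. It remains to integrate over $\Gamma$ and pair with $\psi$.
\end{proof}

\begin{lemma}\label{app:even}
Let $J$ be even and $|\Omega|<\infty$. Then $T_\Omega$ is compact and self-adjoint on $\L^2(\Omega)$, and
\begin{equation}\label{eq:rayleigh}
\mu(\Omega)=\sup\big\{\langle J*g,g\rangle:\ g\in\L^2(\Omega),\ \|g\|_2\le1\big\}.
\end{equation}
If $\mu=\mu(\Omega)>0$, there is a partition $\Omega=D_0\cup\dots\cup D_m$, with $m\ge1$, such that
\begin{equation}\label{eq:isolated}
J(x-y)=0\quad\text{for a.e. }(x,y)\in D_i\times D_j,\qquad i\ne j .
\end{equation}
Moreover $\mu(D_0)<\mu$. For $j\ge1$, $\mu(D_j)=\mu$ is an algebraically simple eigenvalue of $T_{D_j}$, with an eigenfunction $\varphi_j$ that is positive on $D_j$.
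\end{lemma}

\begin{proof}
Splitting $J$ shows that $T_\Omega$ is a norm limit of Hilbert--Schmidt operators on $\L^2(\Omega)$. It is self-adjoint because $J$ is even. Generalized eigenfunctions in $\L^1$ for a nonzero eigenvalue vanish outside $\Omega$, and they are bounded, by Lemma~\ref{lem:T}(iii) and induction. So the nonzero eigenvalues and their algebraic multiplicities are the same in $\L^1$ and in $\L^2(\Omega)$. Since $|\langle J*g,g\rangle|\le\langle J*|g|,|g|\rangle$, formula~\eqref{eq:rayleigh} follows. The same inequality shows that the real eigenspace $V$ of $\mu$ contains $|g|$, and hence $g_\pm$, whenever it contains $g$.

As $V$ has finite dimension, we can choose nonzero nonnegative $\varphi_1,\dots,\varphi_m\in V$ with disjoint positivity sets $D_j$, and with $m$ as large as possible. Let $D_0$ be the rest of $\Omega$. On $\Omega\setminus D_j$ we have $J*\varphi_j=\mu\varphi_j=0$. Since $J$ is even, this gives~\eqref{eq:isolated}. In particular, any eigenfunction of some $T_{D_j}$ with eigenvalue $\mu$ belongs to $V$.

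If $\mu(D_0)=\mu$, we could add one more function to the family. If $\mu$ were a multiple eigenvalue of $T_{D_j}$ for some $j\ge1$, there would be an eigenfunction $g\ne0$ with $\int g=0$, and we could replace $\varphi_j$ by $g_+$ and $g_-$. Both possibilities contradict the choice of $m$.
\end{proof}

The last lemma is a first variation formula for measurable perturbations. For smooth deformations of the domain see~\cite{GR,BP}, and for analogous formulas on escape rates through small holes see~\cite{KL}.

\begin{lemma}\label{app:defect}
Let $J$ be even, $|D|<\infty$, and let $\mu=\mu(D)>0$ be simple, with eigenfunction $\varphi\ge0$, $\|\varphi\|_2=1$. For $E\subset D$ put $\eps=\int_{D\setminus E}\varphi^2$. There is $\gamma>0$, independent of $E$, such that $\gamma\eps\le\lambda(E)-\lambda(D)\le2\eps$. Moreover,
$$
\lambda(E)-\lambda(D)=(\mu+o(1))\,\eps\qquad\text{as }|D\setminus E|\to0 .
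$$
\end{lemma}

\begin{proof}
Since $\mu$ is simple and isolated, there is $\gamma\in(0,\mu]$ such that
\begin{equation}\label{eq:gap}
\langle J*g,g\rangle\le\mu-\gamma\big(1-\langle g,\varphi\rangle^2\big)\qquad\text{for }g\in\L^2(D),\ \|g\|_2=1 .
\end{equation}
If $g$ vanishes outside $E$, then $\langle g,\varphi\rangle^2\le1-\eps$. Hence $\mu(E)\le\mu-\gamma\eps$. Taking $g=\varphi-\one_{D\setminus E}\varphi$ in~\eqref{eq:rayleigh} gives $\mu(E)\ge\mu-2\mu\eps$.

For $|D\setminus E|$ small, let $\phi\ge0$ be a principal eigenfunction of $T_E$ with $\|\phi\|_2=1$. By~\eqref{eq:gap},
$$
\|\phi-\varphi\|_2^2\le2\big(1-\langle\phi,\varphi\rangle^2\big)\le4\eps/\gamma .
$$
We split the integral $\langle J*\phi,\varphi\rangle=\mu\langle\phi,\varphi\rangle$ into its parts over $E$ and $D\setminus E$, and obtain
$$
(\mu-\mu(E))\langle\phi,\varphi\rangle=\int_{D\setminus E}\varphi\,J*\phi=\mu\eps+\int_{D\setminus E}\varphi\,J*(\phi-\varphi).
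$$
Since $(J*g)^2\le J*g^2$, the last integral is bounded in absolute value by
$$
\eps^{1/2}\,\omega(|D\setminus E|)^{1/2}\,\|\phi-\varphi\|_2=o(1)\,\eps .
$$
As $\langle\phi,\varphi\rangle\to1$, the result follows.
\end{proof}

\end{document}
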